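# From filtration to completeness for the full modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rooduijn and Venema proved that Kozen's axioms are complete for the *continuous* μ-calculus over every canonical logic whose frames admit filtration. We prove completeness for the *full* μ-calculus over every Horn logic with converse modalities that admits filtration, and over fusions of such logics with standard one-way logics. In particular, Kozen's system with the converse axioms is complete for the two-way μ-calculus. We also obtain completeness over all fusions of the fifteen logics of the modal cube. Counterexamples show that neither additional hypothesis can simply be dropped. Without them, we extend the Rooduijn–Venema theorem to a larger fragment and remove its canonicity assumption.

## 1. Introduction

Fix a finite set $A$ of modal indices. A *logic* is a normal modal logic in the basic language over $A$, and $\mathrm{Fr}(L)$ is its class of frames. The μ-formulas are

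$$\varphi ::= p\mid\bot\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle a\rangle\varphi\mid\mu x.\varphi\qquad(x\text{ positive in }\varphi).$$

Kozen's system $\mu L$ [Ko83] contains $L$ and the axioms $\varphi[\mu x.\varphi/x]\to\mu x.\varphi$. It is closed under modus ponens, necessitation, capture-avoiding substitution, and the induction rule

$$\text{from }\ \varphi[\gamma/x]\to\gamma\ \text{ infer }\ \mu x.\varphi\to\gamma .$$

It is always sound for $\mathrm{Fr}(L)$. We call it *complete* if it proves every μ-formula valid on $\mathrm{Fr}(L)$.

### Previous results

- Rooduijn and Venema [RV] proved completeness of the continuous fragment $\mu_c\text{-}L$ when $L$ is canonical and $\mathrm{Fr}(L)$ admits filtration.
- Kikot, Shapirovsky and Zolin [KSZ20] proved completeness of PDL-like extensions of logics that admit definable filtration. Rogozin and Shapirovsky [RS] extended this to converses and fusions.
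- For the full language, Walukiewicz [Wa] proved completeness over $\mathsf K$; see [Ta] for a recent reconstruction. Baltag, Bezhanishvili and Fernández-Duque [BBF] treated many weakly transitive logics, including $\mathsf{K4}$ and $\mathsf{S4}$. The Sahlqvist theorem of [BH] concerns descriptive frames rather than standard Kripke semantics.
- With converse modalities, Enqvist [En] proved Kozen's axioms complete for flat fragments with disjunctive fixpoint connectives. The full two-way μ-calculus has an infinitary calculus [AJL] and annotated cyclic calculi [AELMV, KV]. To my knowledge, completeness of Kozen's axioms for it was open.

### New results

Call a logic $L$:

- *Horn* if $\mathrm{Fr}(L)$ is defined by a set of sentences $\forall\bar x(\beta_1\wedge\dots\wedge\beta_n\to\beta_0)$, where $n\ge0$ and each $\beta_i$ is an atom $xR_ay$;
- *two-way* if for each $a\in A$ there is $\bar a\in A$, possibly $a$ itself, such that $L$ contains $p\to[a]\langle\bar a\rangle p$ and $p\to[\bar a]\langle a\rangle p$;
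- a *path logic* if it is axiomatised by formulas $\langle a_1\rangle\cdots\langle a_k\rangle p\to\langle a\rangle p$ with $k\ge0$. Such logics are Horn.

The property "$L$ admits filtration" is defined in Section 2. It follows from the hypotheses of [RV].

**Theorem A.** *If $L$ is a two-way Horn logic that admits filtration, then $\mu L$ is complete.*

*More generally, $\mu L$ is complete if $L$ is a fusion of finitely many logics, each of which is*

1. *a two-way Horn logic that admits filtration, or*
2. *a path logic that admits filtration, or*
3. *$\mathsf{K5}$ or $\mathsf{K45}$.*

*This remains true if finitely many variable-free axioms are added to $L$.*

Let $L^t$ be $L$ with a converse modality and the converse axioms added for each index.

**Corollary.**

(a) *For every Horn logic $L$ that admits filtration, $\mu L^t$ is complete. In particular, Kozen's system with the converse axioms is complete for the full two-way μ-calculus.*

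(b) *$\mu L$ is complete for every fusion $L$ of logics axiomatised by subsets of $\{D,T,B,4,5\}$.*

Part (b) lifts every example listed in [RV] to the full language. It includes $\mathsf{KB}$, $\mathsf{KTB}$, and multi-agent $\mathsf{S5}$ and $\mathsf{KD45}$.

The next theorem needs neither the Horn condition nor converses. Call a clean formula in negation normal form *box-safe* if the verifier wins every infinite match of its evaluation games that passes through boxes infinitely often. Continuous formulas are box-safe, as observed in the proof of the Filtration Theorem in [RV]. So are all μ-free formulas, and all box-free formulas of any alternation depth.

**Theorem B.** *Let $L$ admit filtration; it need not be canonical. Every $\mu L$-consistent box-safe formula is satisfiable on a finite $L$-frame. For formulas of the continuous language of [RV], $\mu_c\text{-}L$-consistency suffices.*

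This contains the completeness theorem of [RV]. Finally, the hypotheses of [RV] alone do not give completeness for the full language.

**Theorem C.** *There are canonical logics $L_1,L_2,L_3$ that admit filtration, with each $\mu L_i$ incomplete, such that:*

1. *$L_1$ is unimodal and satisfies the hypotheses of [RV];*
2. *$L_2$ is Horn;*
3. *$L_3$ is two-way.*

*In each case some valid alternation-free formula is unprovable.*

### Method

Given $\varphi$, we construct a formula $\varphi^\sharp$ that says: "unravel the model into a tree and close it under the Horn conditions; then $\varphi$ holds at the root." If $\varphi$ is valid on $L$-frames, then $\varphi^\sharp$ is valid on all frames, so it is provable by Walukiewicz's theorem. The work is to derive $\varphi\leftrightarrow\varphi^\sharp$ in $\mu L$. The key is Lemma 4: finitely many theorems of $\mu L$ force $\varphi^\sharp$ to describe $\varphi$ at every node of the tree.

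Semantic reductions through trees go back to Vardi [Va] and French [Fr]. Reducing a logic to $\mathsf K$ by finitely many global assumptions is in the spirit of Kracht [Kr].

## 2. Preliminaries

We write $M\models\Gamma$ if every formula of $\Gamma$ is true at every point of $M$. Models are arbitrary Kripke models unless stated otherwise; in particular $R_a$ and $R_{\bar a}$ need not be converses. A *homomorphism* of frames is a map that preserves each $R_a$.

### Filtration

Let $N$ be a model and $\Sigma$ a finite subformula-closed set of basic formulas. A *$\Sigma$-filtration* of $N$ is a surjective homomorphism $f$ from the frame of $N$ to a finite frame $F$ such that:

- **(F1)** each fibre $f^{-1}(w)$ is defined in $N$ by a basic formula $\alpha_w$;
- **(F2)** each formula of $\Sigma$ has constant truth value on each fibre;
- **(F3)** if $\langle a\rangle\psi\in\Sigma$, $f(s)R_af(t)$ and $N,t\models\psi$, then $N,s\models\langle a\rangle\psi$.

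A logic $L$ *admits filtration* if every model $N\models L$ has, for every $\Sigma$, a $\Sigma$-filtration onto an $L$-frame. This is "admitting definable filtration" in [KSZ20, RS]. It is shown in [KSZ20] that the finite model may be taken to be based on an $L$-frame. We use the following known facts.

- For canonical $L$, it suffices to consider models $N$ based on $L$-frames [KSZ20]. Hence the hypotheses of [RV] imply that $L$ admits filtration.
- Admitting filtration is preserved by fusions and by $L\mapsto L^t$ ([RS], the latter using [KSZ14]).
- The logics $\mathsf K,\mathsf T,\mathsf{K4},\mathsf{S4},\mathsf{KB},\mathsf{KTB}$ admit filtration by the classical constructions. So does every extension of $\mathsf{K5}$, being locally tabular (see [RS]).

### Trees

In a *tree*, each edge leads from a parent to a child and carries exactly one label from $A$. The subtree at $t$ is $T_t$.

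For a point $m$ of a finite model $M$, the *ω-expansion* $T(M,m)$ is the countable tree of sequences

$$m_0(a_1,i_1,m_1)\cdots(a_k,i_k,m_k),\qquad m_0=m,\quad m_{j-1}R_{a_j}m_j,\quad i_j\in\omega .$$

The $a$-children of a sequence are its extensions by one triple $(a,i,m')$. Let $\ell(t)$ be the last point of $M$ in the sequence $t$. Then $\ell$ is a homomorphism, and we pull back the valuation along it. Note that $T_t\cong T(M,\ell(t))$.

### Quoted results

We use bisimulation invariance of μ-formulas, their standard translation into monadic second-order logic (MSO), and the following.

**(W)** Every μ-formula true in all finite models is provable in $\mu\mathsf K$. This combines the finite model property [Ko88] with Walukiewicz's theorem [Wa].

**(JW)** Let $\alpha$ be an MSO sentence about rooted trees, using letters from a finite set $P$. There is a μ-formula $\theta$ with free letters in $P$ such that $M,m\models\theta$ iff $T(M,m)\models\alpha$. This is the main lemma of Janin and Walukiewicz [JW].

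**(EF)** Let $\equiv_d$ be agreement on MSO sentences of quantifier rank at most $d$ in a fixed finite vocabulary. It has finitely many classes, each MSO-definable. In a rooted tree with a marked node, simultaneously replacing disjoint subtrees that avoid the marked node by $\equiv_d$-equivalent rooted trees preserves the $\equiv_d$-class. This is the standard composition argument: Duplicator plays separately in each replaced subtree and copies moves elsewhere.

Put $\Diamond^*\eta:=\mu z.(\eta\vee\bigvee_a\langle a\rangle z)$ with $z$ fresh. The induction rule with $\gamma=\bot$ shows:

$$\text{if }\mu L\vdash\neg\eta,\text{ then }\mu L\vdash\neg\Diamond^*\eta.\tag{1}$$

**Lemma 1.** *Let $\Gamma$ be a finite set of μ-formulas, and suppose that $M\models\Gamma$ implies $M\models\chi$ for every finite model $M$. If $\sigma$ is a substitution with $\Gamma\sigma\subseteq\mu L$, then $\mu L\vdash\chi\sigma$.*

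*Proof.* Let $\gamma=\bigwedge\Gamma$. By passing to generated submodels, we see that $\neg\chi\to\Diamond^*\neg\gamma$ is true in all finite models. It is therefore provable by (W). Apply $\sigma$ and use (1). ∎

## 3. Horn closure

In this section $L$ is Horn and admits filtration.

Every frame $G$ has a least extension $G^c$ to an $L$-frame on the same set. For a model, closure leaves the valuation unchanged. We have:

**(U)** A homomorphism $h$ from $G$ to an $L$-frame $F$ is also a homomorphism from $G^c$ to $F$.

Indeed, the inverse images under $h$ of the relations of $F$ contain those of $G$ and satisfy the Horn sentences.

Since $\mathrm{Fr}(L)$ is closed under disjoint unions, it follows that closure commutes with disjoint unions.

**Lemma 2.**

(a) *For each $a$, there is an MSO formula that defines, in every countable frame $G$, the relation $R_a$ of $G^c$.*

(b) *For each μ-formula $\theta$ there is a finite set $\Delta(\theta)\subseteq\mu L$ with the following property. Suppose $M\models\Delta(\theta)$, $g$ is a homomorphism from a frame $G$ to the frame of $M$, and $sR_at$ in $G^c$. Then*
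$$M,g(t)\models\theta\quad\Longrightarrow\quad M,g(s)\models\langle a\rangle\theta .$$

*Proof.* Let $\Sigma=\{p\}\cup\{\langle a\rangle p:a\in A\}$.

(a) For each frame $G$ on a subset of $\omega$ and each $t\in G$, take the model on $G^c$ in which $p$ holds only at $t$. Let $N$ be the disjoint union of all these models. Then $N\models L$, so there is a $\Sigma$-filtration $f$ of $N$ onto a finite $L$-frame $F$. We claim that for countable $G$,

$$sR_at\text{ in }G^c\iff h(s)R_ah(t)\text{ for every homomorphism }h:G\to F.$$

The forward direction is (U). For the converse, let $h$ be the restriction of $f$ to the summand for $(G,t)$. By (F3), $s$ satisfies $\langle a\rangle p$ in that summand, so $sR_at$ in $G^c$.

Since $F$ is fixed and finite, the right-hand side is expressible in MSO.

(b) Take a $\Sigma$-filtration of the canonical model of $L$ onto an $L$-frame $F$. Let $\Delta(p)$ consist of:

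- $\bigvee_{w\in F}\alpha_w$;
- $\alpha_w\to\neg\langle b\rangle\alpha_v$, whenever $wR_bv$ fails in $F$;
- for $w\in F$ and $\psi\in\Sigma$, the formula $\alpha_w\to\psi$ if $\psi$ is true on the fibre of $w$, and $\alpha_w\to\neg\psi$ otherwise.

These formulas are true throughout the canonical model, so they belong to $L$.

Suppose $M\models\Delta(p)$. For each $m\in M$ choose $k(m)\in F$ with $M,m\models\alpha_{k(m)}$. Then $k$ is a homomorphism, and $m$ agrees on $\Sigma$ with the fibre of $k(m)$. By (U), $sR_at$ in $G^c$ implies $k(g(s))\,R_a\,k(g(t))$. Now (F3) gives the claim for $\theta=p$.

In general, put $\Delta(\theta)=\Delta(p)[\theta/p]$, and apply the case of $p$ to $M$ with $p$ reinterpreted as the truth set of $\theta$. ∎

Let $T$ be a tree model and $s$ a node. Let $E$ be a set of pairs $(b,y)$, with $b\in A$ and $y\in T$. Define $T_s[E]$ to be the tree obtained from $T_s$ by attaching, for each $(b,y)\in E$, a fresh copy of $T_y$ whose root is a $b$-child of $s$.

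The next lemma says that such grafts can replace the part of $T$ outside $T_s$.

**Lemma 3.** *Let $L$ be a fusion of logics of types 1–3 in Theorem A. Let $T=T(M,m)$, and let $s$ be a child of its root $r$. There is a set $E$ such that:*

- *$sR_by$ in $T^c$ for all $(b,y)\in E$;*
- *for every $t\in T_s$, the pointed models $(T^c,t)$ and $(T_s[E]^c,t)$ are bisimilar.*

*Proof.* Let $A_1,\dots,A_n$ be the index sets of the factors. Closure acts separately on the relations of each $A_j$. Since it commutes with disjoint unions, it also acts separately on each *$A_j$-component*, that is, each connected component of the undirected graph of $A_j$-edges.

Let the edge from $r$ to $s$ have label $a\in A_i$. We distinguish cases by the type of the $i$-th factor.

*Type 1.* Take $E=\{(\bar a,r)\}$; certainly $sR_{\bar a}r$ in $T^c$. The root $r$ has infinitely many $a$-children whose subtrees are isomorphic to $T_s$, so $T\setminus T_s\cong T$.

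Hence, by an isomorphism fixing $T_s$ pointwise, $T_s[E]$ is just $T$ with the edge $r\xrightarrow{a}s$ replaced by $s\xrightarrow{\bar a}r$. An $L$-frame contains one of these two edges iff it contains the other. So the two closures are equal.

*Type 2.* Take $E=\varnothing$. We show that $(T_s)^c$ is a generated submodel of $T^c$. For $j\ne i$, every $A_j$-component meeting $T_s$ lies within $T_s$, so only the $A_i$-relations need attention.

By (U), the edges of $(T_s)^c$ are edges of $T^c$. Conversely, consider the $A_i$-frame on the set $T$ consisting of the $A_i$-edges of $(T_s)^c$ and all possible $A_i$-edges starting outside $T_s$. It contains the $A_i$-edges of $T$. It also satisfies the path conditions $R_{a_1}\circ\dots\circ R_{a_k}\subseteq R_b$ of the factor: paths starting in $T_s$ stay in $(T_s)^c$, and other points are related to everything. It therefore contains the $A_i$-edges of $T^c$. So every edge of $T^c$ starting in $T_s$ is an edge of $(T_s)^c$.

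*Type 3.* Here $A_i=\{a\}$. For an $a$-component $C$ of a tree, let $C^\circ$ be $C$ without its top node. The closure of $R_a$ on $C$ is

$$(R_a|_C)\cup(C^\circ\times C^\circ)\ \text{ for }\mathsf{K5},\qquad C\times C^\circ\ \text{ for }\mathsf{K45}.$$

These relations satisfy the respective frame conditions. They are least because a Euclidean relation relates any two children of the top node, and is an equivalence relation on the points that have a predecessor.

Now let $C$ be the $a$-component of $r$. In $T^c$, every point of $C^\circ$, including $s$, has exactly $C^\circ$ as its set of $a$-successors. Take $E=\{a\}\times C^\circ$ and $U=T_s[E]$. Let $h:U\to T$ be the identity on $T_s$ and send each copied node to its original. We check that $h$ is a bounded morphism from $U^c$ to $T^c$. It clearly preserves the valuation.

Let $D$ be the $a$-component of $s$ in $U$. Every node of $C^\circ$ is entered by an $a$-edge in $T$. Therefore each $A_j$-component of $U$, apart from the $a$-component $D$, is mapped isomorphically onto an $A_j$-component of $T$. This gives the forth and back conditions on those components.

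Finally, $h[D]\subseteq C^\circ$, which gives the forth condition on $D$. In $U^c$, every point of $D$ is $a$-related to all roots of grafted copies, and $h$ maps these roots onto $C^\circ$. This gives the back condition. ∎

## 4. Proof of Theorem A

Let $L$ be a fusion of logics of types 1–3. It is Horn and admits filtration. Write $\vdash$ for provability in $\mu L$.

Let $\varphi$ be a μ-formula. By Lemma 2(a) and the standard translation, there is an MSO formula $\tau_\varphi(z)$ such that, for every countable tree model $T$,

$$T\models\tau_\varphi(t)\iff T^c,t\models\varphi .$$

Applying (JW) to $\tau_\varphi(\mathrm{root})$ gives a μ-formula $\varphi^\sharp$, whose free letters are among those of $\varphi$, such that for every finite $M$,

$$M,m\models\varphi^\sharp\iff T(M,m)^c,\mathrm{root}\models\varphi.\tag{2}$$

**Lemma 4.** *For every $\varphi$ there is a finite set $\Gamma_\varphi\subseteq\mu L$ such that, for every finite $M\models\Gamma_\varphi$, every $m\in M$ and every node $t$ of $T=T(M,m)$,*

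$$T^c,t\models\varphi\iff M,\ell(t)\models\varphi^\sharp .$$

*Proof.* Let $d$ be the quantifier rank of $\tau_\varphi$. Consider $\equiv_d$ on rooted trees over the free letters of $\varphi$. Applying (JW) to a defining sentence of each class gives a finite set $\Theta$ of μ-formulas. Every point of a finite model satisfies a member of $\Theta$, and points satisfying the same member have $\equiv_d$-equivalent ω-expansions. Put

$$\Gamma_\varphi=\bigcup_{\theta\in\Theta}\Delta(\theta).$$

Fix a finite $M\models\Gamma_\varphi$. We argue by induction on the depth of $t$, for all $m$ simultaneously. Depth zero is (2).

Otherwise, let $s$ be the child of the root with $t\in T_s$, and take $E$ from Lemma 3. For $(b,y)\in E$, choose $\theta\in\Theta$ true at $\ell(y)$. Since $sR_by$ in $T^c$, Lemma 2(b) with $g=\ell$ gives $M,\ell(s)\models\langle b\rangle\theta$. So $\ell(s)$ has a $b$-successor $m_{b,y}$ in $M$ with

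$$T(M,m_{b,y})\equiv_d T_y .$$

In $T_s[E]$, replace the copy of $T_y$ grafted for $(b,y)$ by $T(M,m_{b,y})$, for all $(b,y)\in E$. Call the result $U'$. By (EF),

$$(T_s[E],t)\equiv_d(U',t).$$

For each $b$-successor $m'$ of $\ell(s)$, the node $s$ already has countably infinitely many $b$-children in $T_s$ that carry a copy of $T(M,m')$. At most one of these copies contains $t$. Since $E$ is countable, adding the new copies does not change the isomorphism type:

$$(U',t)\cong(T_s,t).$$

Consequently,

$$T^c,t\models\varphi\iff T_s[E]^c,t\models\varphi\iff (T_s)^c,t\models\varphi .$$

The first equivalence is Lemma 3. The second holds because $(T_s[E],t)$ and $(T_s,t)$ agree on $\tau_\varphi$. As $T_s\cong T(M,\ell(s))$ and $t$ has smaller depth in $T_s$, the induction hypothesis finishes the proof. ∎

**Lemma 5.** *For every μ-formula $\varphi$, we have $\vdash\varphi\leftrightarrow\varphi^\sharp$.*

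*Proof.* We use induction on $\varphi$. Throughout, $M$ is finite, $m\in M$ is arbitrary, and $T=T(M,m)$.

*Atoms and Boolean connectives.* By (2), the formulas

$$p^\sharp\leftrightarrow p,\qquad\bot^\sharp\leftrightarrow\bot,\qquad(\neg\psi)^\sharp\leftrightarrow\neg\psi^\sharp,\qquad(\psi\vee\chi)^\sharp\leftrightarrow\psi^\sharp\vee\chi^\sharp$$

hold in all finite models. They are provable by (W), and the induction hypothesis applies.

*The case $\varphi=\langle a\rangle\psi$.* Suppose $M\models\Gamma_\psi\cup\Delta(\psi^\sharp)$. By (2) and Lemma 4, $M,m\models\varphi^\sharp$ iff the root has an $a$-successor $t$ in $T^c$ with $M,\ell(t)\models\psi^\sharp$.

By Lemma 2(b), this condition implies $M,m\models\langle a\rangle\psi^\sharp$. Conversely, if $M,m\models\langle a\rangle\psi^\sharp$, then some $a$-child of the root is such a $t$.

Lemma 1, with the identity substitution, gives $\vdash\varphi^\sharp\leftrightarrow\langle a\rangle\psi^\sharp$. Now use the induction hypothesis.

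*The case $\varphi=\mu x.\psi$.* The induction hypothesis and substitution give

$$\vdash\psi[\chi/x]\leftrightarrow\psi^\sharp[\chi/x]\quad\text{for every }\chi.\tag{3}$$

We do not need $\psi^\sharp$ to be positive in $x$.

First we prove $\vdash\varphi\to\varphi^\sharp$. Suppose $M\models\Gamma_\varphi$. Let $M'$ be $M$ with $x$ reinterpreted as the truth set of $\varphi^\sharp$. By Lemma 4, $T(M',m)^c$ is $T^c$ with $x$ reinterpreted as the truth set of $\varphi$. Hence

$$\begin{aligned}
M,m\models\psi^\sharp[\varphi^\sharp/x]
&\iff M',m\models\psi^\sharp\\
&\iff T(M',m)^c,\mathrm{root}\models\psi\\
&\iff T^c,\mathrm{root}\models\psi[\varphi/x]\\
&\iff T^c,\mathrm{root}\models\varphi\\
&\iff M,m\models\varphi^\sharp .
\end{aligned}$$

Lemma 1 gives $\vdash\psi^\sharp[\varphi^\sharp/x]\to\varphi^\sharp$. By (3), $\vdash\psi[\varphi^\sharp/x]\to\varphi^\sharp$. The induction rule yields $\vdash\varphi\to\varphi^\sharp$.

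Next we prove $\vdash\varphi^\sharp\to\varphi$. Let

$$\Gamma=\Gamma_\psi\cup\{\psi^\sharp\to x\},$$

and suppose $M\models\Gamma$. By Lemma 4, $T^c\models\psi\to x$. So $x$ denotes a prefixed point of $\psi$ in $T^c$, and therefore $T^c\models\varphi\to x$. Evaluating at the root and using (2), we obtain $M\models\varphi^\sharp\to x$.

Let $\sigma=[\varphi/x]$. The formulas of $\Gamma_\psi\sigma$ are provable by substitution. The formula $\psi^\sharp[\varphi/x]\to\varphi$ is provable by (3) and the fixpoint axiom. Thus $\Gamma\sigma\subseteq\mu L$. Since $x$ is not free in $\varphi^\sharp$, Lemma 1 gives $\vdash\varphi^\sharp\to\varphi$. ∎

**Proof of Theorem A.** Suppose $\varphi$ is valid on $\mathrm{Fr}(L)$. Every $T(M,m)^c$ is based on an $L$-frame, so by (2), $\varphi^\sharp$ is true in all finite models. Then $\vdash\varphi^\sharp$ by (W), and $\vdash\varphi$ by Lemma 5.

Now let $L'$ extend $L$ by finitely many variable-free axioms, with conjunction $\kappa$. Suppose $\varphi$ is valid on $\mathrm{Fr}(L')$. A point of an $L$-frame at which $\Diamond^*\neg\kappa$ fails generates an $L'$-frame. So $\neg\varphi\to\Diamond^*\neg\kappa$ is valid on $\mathrm{Fr}(L)$, and hence provable in $\mu L$. By (1), $\mu L'\vdash\varphi$. ∎

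**Proof of the Corollary.** For (a), $L^t$ is two-way and Horn, and it admits filtration.

For (b), the logics $\mathsf{KB},\mathsf{KTB},\mathsf{KB5},\mathsf{S5}$ are of type 1, with $\bar a=a$. The logics $\mathsf K,\mathsf T,\mathsf{K4},\mathsf{S4}$ are of type 2, and $\mathsf{K5},\mathsf{K45}$ are of type 3. The remaining five logics of the cube arise from these by adding the variable-free axiom $\Diamond\top$. ∎

## 5. Proof of Theorem B

Let $\varphi$ be box-safe and $\mu L$-consistent, and let $\Phi$ be its finite Fischer–Ladner closure as defined in [RV]. Choose distinct fresh letters $q_\psi$ for $\psi\in\Phi$. Let $\sigma$ send each $q_\psi$ to $\psi$ and fix all other letters.

**The finite frame.** Let $N$ be the model on the maximal $\mu L$-consistent sets, with the canonical relations, in which a letter $p$ holds at $X$ iff $p\sigma\in X$. The usual truth lemma gives, for *basic* formulas $\chi$,

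$$N,X\models\chi\iff\chi\sigma\in X.$$

Hence $N\models L$. Take a filtration $f$ of $N$ onto an $L$-frame $F$, for the subformula closure of $\{\langle a\rangle\neg q_\psi:a\in A,\ \psi\in\Phi\}$.

Put $\beta_w=\alpha_w\sigma$, so that $f(X)=w$ iff $\beta_w\in X$. For $\psi\in\Phi$, write $w\Vdash\psi$ if $\psi$ belongs to the members of $f^{-1}(w)$. This is well defined by (F2). By (F3),

$$[a]\psi\in\Phi,\quad w\Vdash[a]\psi,\quad wR_av\quad\Longrightarrow\quad v\Vdash\psi.\tag{4}$$

Make a letter $p\in\Phi$ true at $w\in F$ iff $w\Vdash p$.

**An auxiliary model.** Let $\Gamma$ consist of:

- a formula saying that exactly one $\beta_w$ holds;
- $\beta_w\to\neg\langle a\rangle\beta_v$, whenever $wR_av$ fails;
- for $\psi\in\Phi$, the formula $\beta_w\to\psi$ if $w\Vdash\psi$, and $\beta_w\to\neg\psi$ otherwise.

These formulas lie in every maximal consistent set, so $\Gamma\subseteq\mu L$. Each $\beta_w$ is consistent, so by Lemma 1 it is true somewhere in a finite model of $\Gamma$. Let $M$ be the disjoint union of one such model for each $w$.

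Send $m\in M$ to the unique $k(m)\in F$ with $M,m\models\beta_{k(m)}$. Then $k$ is a surjective homomorphism, and

$$M,m\models\psi\iff k(m)\Vdash\psi\qquad(\psi\in\Phi).\tag{5}$$

Since $\varphi$ is consistent, (5) gives a point $m_0$ with $M,m_0\models\varphi$.

**Transfer to $F$.** We use the shadow-match argument of [RV], starting at $(\varphi,k(m_0))$ in the evaluation game on $F$. At each position $(\psi,w)$, the verifier maintains a winning position $(\psi,m)$ of the game on $M$, with $k(m)=w$.

At positions other than boxes, she copies her opponent's moves into $M$, follows a winning strategy there, and transfers her own moves along $k$.

Suppose her opponent moves from $([a]\psi,w)$ to $(\psi,v)$. She chooses any $m'\in k^{-1}(v)$. A position is winning exactly when the expansion of its formula, which belongs to $\Phi$, is true at its point. So (4) and (5) show that $(\psi,m')$ is winning, and she starts a new shadow match there.

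She wins all finite matches, since she always has a move at a diamond and $k$ preserves the literals in $\Phi$. An infinite match with finitely many boxes eventually has the same sequence of formulas as a shadow match that she wins. A match with infinitely many boxes is hers by box-safety. Thus $\varphi$ holds at $k(m_0)$ in $F$.

For the last assertion of the theorem, run the same proof in the continuous language. That language is closed under negation, unfolding and $\Diamond^*$. Lemma 1 holds for it, using completeness of $\mu_c\mathsf K$ [RV] in place of Walukiewicz's theorem. ∎

## 6. Proof of Theorem C

All axioms below are Sahlqvist, so the logics are canonical. It therefore suffices to filtrate models based on their frames.

### The logics $L_1$ and $L_2$

Define

$$L_1=\mathsf K+\big(\Diamond(q\wedge\Diamond p)\to\Diamond p\vee\Diamond(q\wedge\Diamond q)\big),\qquad L_2=\mathsf K_{\{a,b\}}+[b](p\to\langle a\rangle p).$$

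Their frame conditions are, respectively,

$$xRy\wedge yRz\to xRz\vee yRy,\qquad xR_by\to yR_ay .$$

The second condition is Horn and is preserved by the minimal filtration.

For $L_1$, take a model on an $L_1$-frame and identify points that agree on $\Sigma$, exactly as in [RV]. Call a class $Y$ *strict* if $Y\models\psi\wedge\neg\Diamond\psi$ for some $\Diamond\psi\in\Sigma$. Put $XR'Y$ iff, for all $\Diamond\psi\in\Sigma$,

$$\big(Y\models\psi,\ \text{ or }Y\text{ is strict and }Y\models\Diamond\psi\big)\quad\Longrightarrow\quad X\models\Diamond\psi .$$

If $xRy$ and the class of $y$ is strict, then $y$ is irreflexive, so every successor of $y$ is a successor of $x$. It follows that the quotient map is a homomorphism. Conditions (F1)–(F3) are immediate.

Non-strict classes are $R'$-reflexive. If $XR'YR'Z$ and $Y$ is strict, then $XR'Z$ by the definition. So the quotient is an $L_1$-frame, and $L_1$ satisfies the hypotheses of [RV].

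The formulas

$$\chi_1=\Diamond\Diamond p\to\Diamond p\vee\nu x.\Diamond x,\qquad\chi_2=[b]\,\nu x.\langle a\rangle x$$

are valid on $\mathrm{Fr}(L_1)$ and $\mathrm{Fr}(L_2)$ respectively, because a loop provides an infinite path.

To show that they are unprovable, we use a general frame due to van Benthem [vB]. Let $W=\omega\cup\{\infty,r\}$ and

$$R=\{(n,k)\in\omega^2:n>k\}\cup(\{\infty\}\times\omega)\cup\{(r,\infty)\}.$$

For $L_2$, put $R_a=R$ and $R_b=\{(r,\infty)\}$.

Call $X\subseteq W$ *admissible* if either $X\cap\omega$ is finite and $\infty\notin X$, or $X\cap\omega$ is cofinite and $\infty\in X$. The admissible sets form a Boolean algebra. Moreover, each diamond maps *every* subset of $W$ to an admissible set.

Every μ-formula is equivalent to a guarded one [Ko83, Wa]. By unfolding, it is therefore equivalent to a Boolean combination of letters and formulas that begin with a diamond. So under an admissible valuation, the standard truth set of every μ-formula is admissible.

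It follows that the set of formulas true throughout $W$ under all admissible valuations is closed under substitution. It also contains the fixpoint axioms and is closed under the other rules, since these are sound in each model.

This set contains the axiom of $L_i$. Under an admissible valuation, $\infty$ satisfies $q\to\Diamond q$ for every letter $q$. This verifies the axiom of $L_2$, and that of $L_1$ at $r$. At every other point, $\Diamond\Diamond p\to\Diamond p$ holds, which implies the axiom of $L_1$.

However, $R$ has no infinite path. So $\chi_2$ fails at $r$, and $\chi_1$ fails at $r$ when $p$ denotes $\{0\}$. Hence $\mu L_i\nvdash\chi_i$ for $i=1,2$.

### The logic $L_3$

Use three indices $a,\bar a,u$. Take the converse axioms for $a$ and $\bar a$, the $\mathsf{S5}$ axioms for $u$, and

$$\langle a\rangle p\to\langle u\rangle p,\qquad\langle u\rangle p\to p\vee\langle a\rangle p\vee\langle\bar a\rangle p,\qquad\langle u\rangle\langle a\rangle^n\top\quad(n\in\omega).$$

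This logic is two-way, with $\bar u=u$. Its frames are those in which:

- $R_{\bar a}=R_a^{-1}$, and $R_u$ is an equivalence relation containing $R_a$;
- any two distinct points of an $R_u$-class are $R_a$-related in some direction;
- every $R_u$-class contains arbitrarily long $R_a$-walks.

To filtrate, identify two points if they have the same $\Sigma$-type and their $R_u$-classes realise the same set of $\Sigma$-types. Give the quotient the image relations. The fibres are definable using $\langle u\rangle$, and (F2) and (F3) hold. The image of $R_u$ is an equivalence relation, each of whose classes is the image of an original class. So the three frame conditions are preserved, and $L_3$ admits filtration.

In an $L_3$-frame, each $R_u$-class either contains an $R_a$-cycle or is an infinite strict linear order under $R_a$. In the second case it has an infinite ascending or descending sequence. Thus

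$$\chi_3=\langle u\rangle\big((\nu x.\langle a\rangle x)\vee(\nu y.\langle\bar a\rangle y)\big)$$

is valid on $\mathrm{Fr}(L_3)$.

A derivation of $\chi_3$ would use only finitely many of the axioms $\langle u\rangle\langle a\rangle^n\top$. All axioms in it would then be valid on a sufficiently long finite strict linear order, with $R_u$ universal. But $\chi_3$ fails on that frame. Hence $\mu L_3\nvdash\chi_3$. ∎

## References

- **[AELMV]** B. Afshari, S. Enqvist, G. E. Leigh, J. Marti, Y. Venema. Proof systems for two-way modal μ-calculus. *J. Symbolic Logic* 90 (2025), 1211–1260.
- **[AJL]** B. Afshari, G. Jäger, G. E. Leigh. An infinitary treatment of full mu-calculus. *WoLLIC* 2019.
- **[BBF]** A. Baltag, N. Bezhanishvili, D. Fernández-Duque. The topological mu-calculus: completeness and decidability. *LICS* 2021.
- **[vB]** J. van Benthem. Syntactic aspects of modal incompleteness theorems. *Theoria* 45 (1979).
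- **[BH]** N. Bezhanishvili, I. Hodkinson. Sahlqvist theorem for modal fixed point logic. *Theoret. Comput. Sci.* 424 (2012).
- **[En]** S. Enqvist. Flat modal fixpoint logics with the converse modality. arXiv:1710.04628.
- **[Fr]** T. French. Idempotent transductions for modal logics. *FroCoS* 2007.
- **[JW]** D. Janin, I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. *CONCUR* 1996, LNCS 1119, 263–277.
- **[KSZ14]** S. Kikot, I. Shapirovsky, E. Zolin. Filtration safe operations on frames. *AiML* 2014.
- **[KSZ20]** S. Kikot, I. Shapirovsky, E. Zolin. Modal logics with transitive closure: completeness, decidability, filtration. *AiML* 2020, 369–388. See also arXiv:2011.02205.
- **[KV]** J. Kloibhofer, Y. Venema. Interpolation for the two-way modal μ-calculus. arXiv:2505.12899.
- **[Ko83]** D. Kozen. Results on the propositional μ-calculus. *Theoret. Comput. Sci.* 27 (1983), 333–354.
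- **[Ko88]** D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47 (1988).
- **[Kr]** M. Kracht. Reducing modal consequence relations. *J. Logic Comput.* 11 (2001).
- **[RS]** D. Rogozin, I. Shapirovsky. On decidable extensions of Propositional Dynamic Logic with Converse. arXiv:2303.09948.
- **[RV]** J. Rooduijn, Y. Venema. Filtration and canonical completeness for continuous modal μ-calculi. arXiv:2109.08321.
- **[Ta]** K. Tamura. Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof. arXiv:2611.30009.
- **[Va]** M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP* 1998.
- **[Wa]** I. Walukiewicz. Completeness of Kozen's axiomatisation of the propositional μ-calculus. *Inform. and Comput.* 157 (2000), 142–182.
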